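\documentclass[aps,prb,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left[\!\left[#1\right]\!\right]}
\begin{document}

\title{Collisions and the dc Conductivity near the $z=2$ Insulator-Superconductor Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the dc conductivity of two-dimensional bosons near the $z=2$ quantum critical point, treating Ohmic dissipation $\eta$ and mutual collisions together. The collisions conserve the current, but they transfer it to fast modes, which the bath damps strongly. As a result the known quantum critical law, $\sigma\propto 1/\eta$, fails at weak dissipation. We reduce the kinetic equation exactly to a one-dimensional problem and find a new regime in which $\sigma\propto\eta^{-1/2}\ln(1/T)$, times a logarithmic factor and an amplitude that we determine exactly. We also obtain the limit of vanishing dissipation and, for every fixed $\eta$, the first interaction correction to the known law. This correction changes sign exactly once as a function of $\eta$.
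\end{abstract}

\maketitle

\subsection{Introduction}

Offset charges break particle-hole symmetry in a Josephson junction array and give its insulator-superconductor transition the dynamical exponent $z=2$ \cite{otterlo,fisher}. The critical theory is then a dilute Bose gas with carriers of one sign. Its current is proportional to its momentum, so the dc conductivity is finite only if momentum can leave the gas. An Ohmic environment allows this. The same dissipative theory describes the pair-breaking transition between a $d$-wave superconductor and a metal \cite{herbut}.

Dalidovich and Phillips \cite{dp} combined the renormalization group (RG) with the Gaussian Kubo formula. In the quantum critical (QC) regime their result has the form
\begin{equation}\label{hartree}
\sigma_0=\frac{e^2}{h}\,\frac{1+\eta^2}{\eta}\,\frac{T}{R},
\end{equation}
where $\eta$ is the strength of the dissipation and $R$ is the thermal gap. They found $T/R=\ln\ln(1/T)$. Podolsky, Vishwanath, Moore and Sachdev \cite{pvms} corrected this to $T/R\propto\ln(1/T)/\ln\ln(1/T)$. They also showed that interactions multiply Eq.~(\ref{hartree}) by a scaling function, which they estimated by simulation at $\eta=1$. For purely relaxational dynamics, corresponding to $\eta=\infty$, the conductivity was calculated to second order in the interaction by Wickham and Dorsey \cite{wd} and, in two dimensions, by Sachdev \cite{sachdev}.

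At weak dissipation, Refs.~\cite{dp,pvms} keep only the lifetime $1/(2\eta\epsilon_k)$ that the bath gives to a boson of energy $\epsilon_k$. Ref.~\cite{dp} discards normal collisions because they do not relax a uniformly drifting distribution. However, this lifetime depends strongly on energy, so the distribution set up by the field and the bath is far from a uniform drift. Collisions therefore do act on it, much as normal phonon processes do in heat conduction \cite{callaway,ziman}.

In this paper we include these collisions. Let $L\propto\ln(1/T)$ be the inverse of the running interaction, and let $g\simeq1/\ln L$ be the coupling of the classical modes. Both are defined below. For $g\ll1$ we find, directly above the critical point,
\begin{equation}\label{main}
\sigma\simeq\frac{e^2}{h}\times
\begin{cases}
\dfrac{1+\eta^2}{\eta}\,Lg\,\bigl[1+c(\eta)g^2+O(g^3)\bigr], & \eta\ \text{fixed},\ g\to0,\\[3mm]
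\dfrac{L}{C\sqrt\eta}\,\ln^{3/2}\dfrac{g^2}{\eta}, & \dfrac{\ln L}{L^{2}}\ll\eta\ll g^2,\\[3mm]
\dfrac{6}{\pi^2\eta g^2}, & \eta\to0,\ L\ \text{fixed}.
\end{cases}
\end{equation}
The leading term of the first line is the result of Refs.~\cite{dp,pvms}, and its correction at $\eta=\infty$ is the case treated in Ref.~\cite{sachdev}. To our knowledge the rest is new. The central result is the second line, which differs from Eq.~(\ref{hartree}) in the power of $\eta$. The function $c(\eta)$ is given in Eq.~(\ref{ceta}), and the constant $C\approx1.73$ in Eq.~(\ref{C}). The crossovers at small $\eta$ are all described by Eq.~(\ref{var}).

We start from the standard effective descriptions of the problem: the Langevin equation for the classical modes and, at weak damping and weak coupling, the Boltzmann equation. We do not attempt to derive these rigorously from the action. We do verify that they give the same leading interaction correction where both apply.

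\subsection{Renormalization Group and Scaling}

The action is \cite{dp}
\begin{equation}\label{action}
F=\int d^2r\,d\tau\Bigl\{\psi^*\partial_\tau\psi+|(\nabla-ie^*\mathbf A)\psi|^2+\delta|\psi|^2+\frac u2|\psi|^4\Bigr\}
+\eta\sum_{\mathbf k,\omega_n}|\omega_n||\psi(\mathbf k,\omega_n)|^2 .
\end{equation}
Here $e^*=2e$, and $\delta$ is measured from the critical point. We set $\hbar=k_B=1$, so that $e^{*2}=8\pi e^2/h$, and write $\int_k=\int d^2k/(2\pi)^2$.

The static properties are known \cite{fh,sd,pvms}, and we take them from Ref.~\cite{pvms}. For $|\delta|\ll T$ the interaction, renormalized from the cutoff $\Lambda$ down to the scale $T$, is
\begin{equation}\label{L}
u=\frac{2\pi}{L},\qquad
L=\frac1{2\pi}\Bigl[\arctan\frac1\eta+\frac{4\eta}{1+\eta^2}\Bigr]\ln\frac\Lambda T .
\end{equation}
The Hartree gap and the classical coupling are given by
\begin{equation}\label{R}
R=\delta+\frac TL\ln\frac{\sqrt{1+\eta^2}\,T}{R},\qquad
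g\equiv\frac{uT}{2\pi R}=\frac{T}{LR}.
\end{equation}
At $\delta=0$ this means $g^{-1}e^{1/g}=\sqrt{1+\eta^2}\,L$. Corrections in powers of $R/T$ are then smaller than any power of $g$. In the quantum disordered (QD) regime, $\delta\gg T$, the flow stops at the scale $\delta$ and $R\simeq\delta$.

For $R\ll T$ the slow modes obey $(\eta-i)\partial_t\psi=-\delta H/\delta\psi^*+\text{noise}$, with $H$ the static Ginzburg-Landau functional. Up to the unit of time, this is the Langevin equation of Ref.~\cite{pvms}. We measure lengths in units of $R^{-1/2}$, the field in units of $T^{1/2}$, and time in units of $(1+\eta^2)/\eta R$. Then
\begin{equation}\label{langevin}
\partial_t\psi=-\Bigl(1+\frac i\eta\Bigr)\frac{\delta H}{\delta\psi^*}+\xi,\qquad
H=\sum_k\epsilon_k|\psi_k|^2+\pi g\int d^2r:\!|\psi|^4\!:\,,
\end{equation}
where $\epsilon_k=1+k^2$ and $\langle\xi\xi^*\rangle=2\delta(\mathbf r-\mathbf r')\delta(t-t')$. The colons denote subtraction of the Hartree contractions, which are already included in $R$.

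Let $J=\sum_k2k_x|\psi_k|^2$, let $V$ be the area, and let observables evolve with $e^{-Mt}$. With $\langle\cdot\,,\cdot\rangle$ the equilibrium correlation, the Kubo formula reads
\begin{equation}\label{kubo}
\sigma=\sigma_0\,\Phi(g,\eta),\qquad \Phi=\frac{8\pi}{V}\langle J,M^{-1}J\rangle,\qquad \Phi(0,\eta)=1 .
\end{equation}

The dependence on $\eta$ has a simple structure at any $g$. Keep the area and the momentum cutoff finite. The weight $e^{-H}$ does not contain $\eta$, and integration by parts gives, for real observables,
\begin{equation}\label{form}
\langle f',Mf\rangle=2\,{\rm Re}\Bigl[\Bigl(1+\frac i\eta\Bigr)\sum_k
\Bigl\langle\frac{\partial f'}{\partial\psi_k^*}\frac{\partial f}{\partial\psi_k}\Bigr\rangle\Bigr].
\end{equation}
Thus $M=D+B/\eta$, where $D$ is symmetric and positive and $B$ is antisymmetric. By the Schwarz inequality, the Hermitian operator $iD^{-1/2}BD^{-1/2}$ has norm at most one. Its spectral decomposition gives
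\begin{equation}\label{stieltjes}
\Phi(g,\eta)=\int_0^1\frac{d\mu_g(\lambda)}{1+\lambda^2/\eta^2},\qquad d\mu_g\ge0 .
\end{equation}
This representation is borrowed from the theory of advected and nonreversible diffusions \cite{am,dlp}. It shows that $\Phi$ cannot increase when $\eta$ is lowered at fixed $g$. We shall see that it becomes arbitrarily small.

\subsection{Transport Properties}

{\bf Fixed $\eta$:} At $g=0$ the solution of $Mf=J$ is $f=\sum_ka_k|\psi_k|^2$, with $a_k=k_x/\epsilon_k$. We keep this $f$ at $g\neq0$ and define the remainders $Y=Mf-J$ and $Y'=M^\dagger f-J$. Then, identically,
\begin{equation}\label{identity}
\langle J,M^{-1}J\rangle=2\langle J,f\rangle-\langle f,Df\rangle+\langle Y',M^{-1}Y\rangle .
\end{equation}

The first two terms involve only $n_k=\langle|\psi_k|^2\rangle$. A constant vector potential merely shifts $\mathbf k$, so $\langle J,|\psi_k|^2\rangle=-\partial n_k/\partial k_x$. Eq.~(\ref{form}) gives $\langle f,Df\rangle=2\sum_ka_k^2n_k$. The contribution of these terms to $\Phi$ is therefore
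\begin{equation}\label{static}
16\pi\int_kn_k\Bigl(\frac{\partial a_k}{\partial k_x}-a_k^2\Bigr)
=8\pi\int_kn_k\Bigl(\frac3{\epsilon_k^2}-\frac1{\epsilon_k}\Bigr).
\end{equation}
Let $G_n(r)=(r/2)^{n-1}K_{n-1}(r)/[2\pi(n-1)!]$ be the Fourier transform of $\epsilon_k^{-n}$. To second order $n_k=\epsilon_k^{-1}+\Sigma_k\epsilon_k^{-2}$, where $\Sigma(r)=2(2\pi g)^2G_1^3$. We need the known moments \cite{bbbg}
\[
m_1=\int_0^\infty rK_0^4\,dr=\frac{7\zeta(3)}8,\qquad
m_3=\int_0^\infty r^3K_0^4\,dr=\frac{7\zeta(3)}{32}-\frac3{16}.
\]
Integration by parts gives $\int r^2K_0^3K_1=m_1/2$, $\int r^4K_0^3K_1=m_3$ and $\int r^3K_0^2K_1^2=(m_1-m_3)/3$. Also, $3G_4-G_3=(r^3K_1+2r^2K_0+4rK_1)/32\pi$. Hence Eq.~(\ref{static}) equals $1+c_0g^2+O(g^3)$, with
\begin{equation}
c_0=64\pi^3\int d^2r\,G_1^3(3G_4-G_3)=m_1+\frac32m_3=\frac{77\zeta(3)-18}{64}\approx1.165 .
\end{equation}

For the last term of Eq.~(\ref{identity}), put $a_\pm=a_1+a_2\pm(a_3+a_4)$ and $\epsilon_\pm=\epsilon_1+\epsilon_2\pm(\epsilon_3+\epsilon_4)$. Eq.~(\ref{langevin}) gives
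\begin{equation}
Y=\frac{\pi g}{V}\sum_{\mathbf k_1+\mathbf k_2=\mathbf k_3+\mathbf k_4}
\Bigl(a_++\frac{i a_-}{\eta}\Bigr):\!\psi_1^*\psi_2^*\psi_3\psi_4\!:\,,
\end{equation}
and $Y'$ follows by $\eta\to-\eta$. The noise term and the remaining contractions vanish because $a_k$ is odd. Both remainders are of order $g$, so we may evaluate $M^{-1}$ and the average at $g=0$. Each monomial is then an eigenfunction of $M$ with eigenvalue $\epsilon_+-i\epsilon_-/\eta$, and there are four equal Wick pairings. The contribution to $\Phi$ is
\begin{equation}\label{dynamic}
g^2\av{\frac{(a_++ia_-/\eta)^2}{\epsilon_+-i\epsilon_-/\eta}},\qquad
\av{Z}\equiv32\pi^3\int_{k_1}\int_{k_2}\int_{k_3}\frac{Z}{\epsilon_1\epsilon_2\epsilon_3\epsilon_4}.
\end{equation}
The imaginary part is odd under $12\leftrightarrow34$ and drops out. We obtain $\Phi=1+c(\eta)g^2+O(g^3)$, with all vertex corrections included, where
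\begin{equation}\label{ceta}
c(\eta)=c_0+\av{\frac{a_+^2}{\epsilon_+}}
-\av{\frac{(a_-\epsilon_++a_+\epsilon_-)^2}{\epsilon_+(\eta^2\epsilon_+^2+\epsilon_-^2)}} .
\end{equation}

This function increases strictly with $\eta$, and for $\eta\ge1$ it can be bracketed closely. There Eqs.~(\ref{dynamic}) and (\ref{ceta}) imply
\[
-\av{(a_+^2+a_-^2)/\epsilon_+}\le c(\eta)-c_0\le\av{a_+^2/\epsilon_+}.
\]
We use $1/\epsilon_+\le\kappa/16$, with $\kappa=\sum_i1/\epsilon_i$. By permutation symmetry, $\av{\kappa a_+^2}=4(P-P')$ and $\av{\kappa a_-^2}=4(P+3P')$, where
\begin{align*}
P&=\av{\kappa a_1^2}=16\pi^3\int d^2r\,\bigl[(G_3-G_4)G_1^3+3(G_2-G_3)G_2G_1^2\bigr]=\frac{4m_1-7m_3}{12},\\
P'&=\av{\kappa a_1a_2}=-12\pi^3\int d^2r\,r^2G_2G_1^3=-\frac34m_3 .
\end{align*}
The second line uses $\nabla G_{n+1}=-\mathbf rG_n/2n$. It follows that
\begin{equation}
c_0-\frac18\le c(\eta)\le c_0+\frac{21\zeta(3)-2}{256},\qquad\eta\ge1 ,
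\end{equation}
so that $1.03<c<1.26$ in this range. In the opposite limit the Lorentzian in Eq.~(\ref{ceta}) becomes a $\delta$-function:
\begin{equation}\label{c1def}
c(\eta)\simeq-\frac{c_1}{\eta},\qquad c_1=\pi\av{a_-^2\,\delta(\epsilon_-)}>0 .
\end{equation}
Thus $c(\eta)$ has exactly one zero, and it lies below $\eta=1$. Interactions raise the conductivity above $\sigma_0$ at strong damping and lower it at weak damping. Eq.~(\ref{c1def}) also shows that the expansion parameter at small $\eta$ is
\begin{equation}
\nu=g^2/\eta .
\end{equation}

{\bf $\eta\ll1$:} When $\eta$, $u$ and $g$ are all small, the bosons are sharp quasiparticles whatever the value of $\nu$. All orders in $\nu$ are then summed by the kinetic equation. In the original units, with $E_k=R+k^2$, it reads
\begin{equation}\label{boltzmann}
e^*\mathbf E\cdot\frac{\partial f_1}{\partial\mathbf k_1}=-2\eta E_1\,[f_1-n_B(E_1)]
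+4\pi u^2\int_{k_2}\int_{k_3}\delta(E_1+E_2-E_3-E_4)\,
\bigl[\bar f_1\bar f_2f_3f_4-f_1f_2\bar f_3\bar f_4\bigr].
\end{equation}
Here $f$ is now the distribution function, $\bar f=1+f$, and $n_B$ is the Bose function. The ratio $R/T$ is arbitrary.

We return to dimensionless momenta, put $x=k^2$ and $\epsilon=1+x$, and define
\begin{equation}
\rho(\epsilon)=\frac{R/2T}{\sinh(\epsilon R/2T)}\le\frac1\epsilon .
\end{equation}
Then $n_B\bar n_B=(T\rho/R)^2$. On the energy shell, the equilibrium value of $f_1f_2\bar f_3\bar f_4$ is $(T/R)^4\rho_1\rho_2\rho_3\rho_4$. For a field along the first axis we write $f-n_B=e^*|\mathbf E|\,n_B\bar n_B\,a_k/(\eta T\sqrt R)$, with $a_k=k_x\varphi(x)$. The linearized equation is symmetric and positive, so it is equivalent to a maximum principle \cite{ziman}:
\begin{equation}\label{var}
\sigma=\frac{e^2}{h}\frac{T}{\eta R}\,\Phi_K,\qquad
\Phi_K=\max_\varphi\,(4S-\mathcal E)=\max_\varphi\frac{4S^2}{\mathcal E},
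\end{equation}
where
\begin{equation}\label{SE}
S=\int_0^\infty x\rho^2\varphi\,dx,\qquad
\mathcal E=2\int_0^\infty x\epsilon\rho^2\varphi^2dx+\nu I,\qquad
I=32\pi^4\int_{k_1}\int_{k_2}\int_{k_3}\delta(\epsilon_-)\,\rho_1\rho_2\rho_3\rho_4\,a_-^2 .
\end{equation}

{\it Reduction of the collision integral:} Put $\mathbf k_3=\mathbf k_1+\mathbf p$ and $\mathbf k_4=\mathbf k_1+\mathbf q$. Then $\epsilon_-=2\mathbf p\cdot\mathbf q$, so the four momenta are the corners of a rectangle, as is familiar from the nonlinear Schr\"odinger equation \cite{fgh}. Choose axes along its sides, rotated by an angle $\theta\in[0,\pi)$:
\[
\mathbf k_1=(\alpha,\beta),\quad\mathbf k_2=(\alpha',\beta'),\quad
\mathbf k_3=(\alpha',\beta),\quad\mathbf k_4=(\alpha,\beta').
\]
The measure $d^2k_1d^2p\,d^2q\,\delta(2\mathbf p\cdot\mathbf q)$ becomes $\frac12d\theta\,d\alpha\,d\alpha'd\beta\,d\beta'$. The average of $a_-^2$ over $\theta$ is
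\[
\tfrac12\bigl[\alpha(\varphi_1-\varphi_4)+\alpha'(\varphi_2-\varphi_3)\bigr]^2
+\tfrac12\bigl[\beta(\varphi_1-\varphi_3)+\beta'(\varphi_2-\varphi_4)\bigr]^2 .
\]
All $\varphi_i$ and $\rho_i$ are even in each of the four coordinates. The cross terms therefore integrate to zero, and the four squares contribute equally:
\begin{equation}\label{I4}
I=\frac1{2\pi}\int d\alpha\,d\alpha'd\beta\,d\beta'\,\rho_1\rho_2\rho_3\rho_4\,\alpha^2(\varphi_1-\varphi_4)^2 .
\end{equation}
We restrict the integral to $\alpha>0$ and $0<\beta<\beta'$, which gives a factor $16$. In terms of $x=\alpha^2+\beta^2$ and $y=\beta'^2-\beta^2$,
\begin{gather}
I=\int_0^\infty\!\!\int_0^\infty dx\,dy\;w(x,y)\,[\varphi(x+y)-\varphi(x)]^2,\label{I2}\\
w=\frac2\pi\,\rho(1+x)\rho(1+x+y)\int_0^{\sqrt x}d\beta\,\sqrt{\frac{x-\beta^2}{y+\beta^2}}
\int_{-\infty}^\infty d\alpha'\rho(\alpha'^2+b^2)\rho(\alpha'^2+b'^2),\label{w}
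\end{gather}
where $b^2=1+\beta^2$ and $b'^2=1+\beta'^2=b^2+y$. In the classical limit, $\rho=1/\epsilon$, the last integral equals $\pi/[bb'(b+b')]$. The reduction is exact. It shows that collisions act on the drift velocity $\varphi$ as a random walk in energy with positive rates.

{\it Onset of collisions:} Let $R/T\to0$. At $\nu=0$ the maximum of $4S-\mathcal E$ lies at $\varphi=1/\epsilon$ and equals one. Hence $\Phi_K=1-\nu I[1/\epsilon]+\dots$. Comparison of Eqs.~(\ref{SE}) and (\ref{c1def}) gives $I[1/\epsilon]=c_1$, so the kinetic and Langevin calculations agree.

To evaluate $c_1$, we start from $\int d\alpha\,\alpha^2/[(\alpha^2+b^2)(\alpha^2+b'^2)]=\pi/(b+b')$ and differentiate twice in each of $b^2$ and $b'^2$. Eq.~(\ref{I4}) then becomes
\[
c_1=\frac\pi{16}\int d\beta\,d\beta'\,(b-b')^2
\Bigl[\frac3{(bb')^3(b+b')^4}+\frac1{(bb')^4(b+b')^2}\Bigr].
\]
The substitution $\beta,\beta'=\sinh({\rm artanh}\,t\pm{\rm artanh}\,t')$ gives, with $v=t^2t'^2$,
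\[
c_1=\frac\pi2\int_0^1\!\!\int_0^1dt\,dt'(1-t^2)^2(1-t'^2)^2
\Bigl[\frac{3v}{4(1-v)^2}+\frac v{(1-v)^3}\Bigr]
=8\pi\sum_{n\ge0}\frac{n}{(2n+1)^2(2n+3)^2(2n+5)} .
\]
By partial fractions the sum is $13/48-7\pi^2/256$, so
\begin{equation}\label{c1}
c_1=\frac{\pi(208-21\pi^2)}{96}\approx0.024 .
\end{equation}
The trial function $1/\epsilon$ also gives $(1+c_1\nu)^{-1}\le\Phi_K\le1$ for all $\nu$.

{\it Quantum disordered regime and the limit $\eta\to0$:} For any $R/T$, dropping $I$ gives an upper bound on $\Phi_K$, and a constant $\varphi$ gives a lower bound. With ${\rm Li}_n\equiv{\rm Li}_n(e^{-R/T})$,
\begin{equation}\label{bounds}
\frac{{\rm Li}_1^2}{2\,{\rm Li}_2+(R/T)\,{\rm Li}_1}\le\frac{\eta h}{2e^2}\,\sigma
\le\frac TR\int_0^\infty\frac{x\rho^2}{\epsilon}\,dx .
\end{equation}
For $R\gg T$ both sides approach $(T/R)e^{-R/T}$. The activated term $\sigma=(2e^2/h)(T/\eta\delta)e^{-\delta/T}$ of Ref.~\cite{dp} thus survives collisions of any frequency. (The other QD term of Ref.~\cite{dp}, of order $\eta^2$, is off shell and lies outside the kinetic equation.)

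The lower bound is attained when $\nu\to\infty$ at fixed $R/T$. Indeed, the maximizers of $4S-\mathcal E$ have $\mathcal E=\Phi_K$, which is bounded. Any weak limit of them therefore has $I=0$, and it is constant because $w>0$. For $R\ll T$ this gives
\begin{equation}\label{drift}
\sigma\simeq\frac{e^2}{h}\,\frac{6}{\pi^2\eta}\ln^2\frac TR .
\end{equation}
At $\delta=0$ we have $\ln(T/R)=1/g$, and this is the third line of Eq.~(\ref{main}).

{\it Quantum critical regime:} For $R\ll T$ the two bounds in Eq.~(\ref{bounds}) are far apart, and a new regime lies between them. Define $X$ by
\begin{equation}\label{X}
2X^2=\nu\ln X,
\end{equation}
taking the large root, and let $\nu\to\infty$ with $XR/T\to0$. We shall see that modes with $x\ll X$ drift together, and that they lose their momentum to the bath at $x\sim X$.

We use three properties of the kernel. Let $W=x^{-1/2}y^{-3/2}(x+y)^{-1}$, and let $\lesssim$ and $\gtrsim$ denote inequalities up to absolute constants. Then
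\begin{itemize}
\item[(a)] $w\le W\ln[4(1+x)]$ everywhere;
\item[(b)] $X^3w(Xx,Xy)/\ln X\to W(x,y)$, uniformly on compact sets of $x,y>0$;
\item[(c)] $w\gtrsim x\ln(2+x)/(1+x)^4$ when $x+y\le X$ and $1+x+y\le5(1+x)$.
\end{itemize}
For (a), insert $\rho\le1/\epsilon$ in Eq.~(\ref{w}), bound each of $\beta'$, $b'$ and $b+b'$ below by $\sqrt y$, and use $2\int_0^{\sqrt x}d\beta/b\le\ln[4(1+x)]$. For (b) and (c), note that $\epsilon\rho\to1$ for $\epsilon=O(X)$, so the classical kernel may be used. In (b) the range $1\ll\beta\ll\sqrt X$ supplies the logarithm, and the rest of the integral has none. In (c), $\beta'$, $b'$ and $b+b'$ are all $\lesssim\sqrt{1+x}$, and it suffices to keep $\beta<\sqrt x/2$.

With $\varphi(x)=\chi(x/X)$, Eq.~(\ref{X}) and (b) show that $\mathcal E/2X$ formally tends to
\begin{equation}\label{N}
N[\chi]=\int_0^\infty\chi^2dx+Q[\chi],\qquad
Q[\chi]=\int_0^\infty\!\!\int_0^\infty dx\,dy\;W\,[\chi(x+y)-\chi(x)]^2 ,
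\end{equation}
while $S\simeq\chi(0)\ln X$. We first minimize $N$ at fixed $\chi(0)$, and then justify the limit.

The value $\chi(0)$ is well defined whenever $Q$ is finite. Let $Q_j$ be the part of $Q$ with both points in $[2^j,2^{j+2}]$. There $W\gtrsim2^{-3j}$, so the variance of $\chi$ on this interval is $\lesssim2^jQ_j$. The averages $\chi_j$ over $[2^j,2^{j+1}]$ thus converge as $j\to-\infty$, and we call the limit $\chi(0)$. Moreover, $2^{-j/2}|\chi_j-\chi(0)|\lesssim\sum_{i\le j}2^{(i-j)/2}Q_i^{1/2}$, which is square summable. Hence $\int[\chi-\chi(0)]^2dx/x^2$ is finite.

We can therefore use the Mellin transform, as is customary for scale-invariant kinetic equations \cite{zlf,epv}. Let $\hat\chi(s)=\int_0^\infty x^{-s-1}[\chi-\chi(0)]\,dx$ on the line $s=\frac12+it$. Setting $x+y=xe^{z}$ and applying Parseval's formula, we find $Q=\int\omega(t)|\hat\chi|^2dt/2\pi$, with
\begin{equation}\label{omega}
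\omega(t)=\int_0^\infty dz\,\frac{|e^{sz}-1|^2}{(e^z-1)^{3/2}}
=4\sqrt\pi\,{\rm Re}\,\frac{\Gamma(1+it)}{\Gamma(\frac12+it)}-\pi .
\end{equation}
The second form follows term by term from the continued beta integral $\int_0^\infty e^{sz}(e^z-1)^{-3/2}dz=-2\sqrt\pi\,\Gamma(\frac32-s)/\Gamma(1-s)$. The first form shows that $\omega>0$. The function $\ell(t)=\ln[\omega(t)/(t^2+\frac14)]$ is thus smooth and even, and it grows only logarithmically.

In the strip $-\frac32<{\rm Re}\,s<\frac12$ define
\begin{equation}
\Psi(s)=-\frac14\int_{-\infty}^\infty dt\,\ell(t)
\Bigl[\tan\frac{\pi(s+\frac12-it)}2+\tan\frac{i\pi t}2\Bigr],\qquad
\mathcal F(s)=\Gamma(-s)\,e^{\Psi(s)-\Psi(0)} .
\end{equation}
On the two edges of the strip the first tangent has the same principal value and opposite $\delta$-function parts. This gives $\Psi(s-2)-\Psi(s)=\ell(t)$ at $s=\frac12+it$. Since $s(1-s)=t^2+\frac14$ on this line,
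\begin{equation}\label{difference}
\mathcal F(s-2)=-\omega(t)\,\mathcal F(s).
\end{equation}
The real part of $\Psi$ grows at most logarithmically, so $\mathcal F$ decays exponentially along the strip. Its only pole there is at $s=0$, with residue $-1$.

Now put $\chi_*(x)=\int_{{\rm Re}\,s=-1}x^s\mathcal F(s)\,ds/2\pi i$. Moving the contour to either edge shows that $\chi_*=1+O(x^{1/2})$ at small $x$, and that $\chi_*$ and $x\chi_*'$ are $O(x^{-3/2})$ at large $x$. It also shows that, on ${\rm Re}\,s=\frac12$, the transforms of $\chi_*-1$ and $x^2\chi_*$ are $\mathcal F(s)$ and $\mathcal F(s-2)$. For any $\chi$ with finite $N$, Eq.~(\ref{difference}) and Parseval's formula then give the bilinear forms
\[
Q[\chi_*,\chi]=-\int_0^\infty\chi_*\,[\chi-\chi(0)]\,dx,\qquad
N[\chi_*,\chi]=\chi(0)\int_0^\infty\chi_*\,dx=\chi(0)\,\mathcal F(-1).
\]
By the Schwarz inequality,
\begin{equation}\label{capacity}
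N[\chi]\ge C\chi(0)^2,\qquad C=\mathcal F(-1),
\end{equation}
with equality for $\chi_*$. Using $\tan(\frac\pi4+\frac{i\pi t}2)+\tan(\frac\pi4-\frac{i\pi t}2)=2/\cosh\pi t$ in $\Psi(-1)-\Psi(0)$, we obtain
\begin{equation}\label{C}
C=\exp\Bigl\{\int_0^\infty\frac{dt}{\cosh\pi t}\,\ln\frac{\omega(t)}{t^2+\frac14}\Bigr\}\approx1.73 .
\end{equation}

We now justify the limit by bounding $\Phi_K$ from both sides. For the lower bound take $\varphi=\chi_*(x/X)$. Then $S=\ln X+O(1)$. Property (a) and the decay of $\chi_*$ give $\mathcal E\le2X[C+O(1/\ln X)]$. Hence $\Phi_K\ge[2+o(1)]\ln^2X/(CX)$.

For the upper bound, normalize the maximizer so that $\mathcal E=2X$. Then $I\le\ln X/X$. Divide $[0,X]$ at the points $x_j=2^{-j}X$, stopping at the first point below $2$. Let $\bar\varphi_j$ be the average of $\varphi$, with weight $x\rho^2$, over the interval whose upper end is $x_j$. Each interval has total weight of order one, so (c) implies
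\[
(\bar\varphi_j-\bar\varphi_{j+1})^2\lesssim\frac{x_j\,I}{\ln(2+x_j)}\le\frac{x_j}{X}\,\frac{\ln X}{\ln(2+x_j)} .
\]
The right side decreases geometrically with $j$. For fixed $n$ and large $X$, all $\bar\varphi_j$ with $j\ge n$ therefore lie within $O(2^{-n/2})$ of $\bar\varphi_n$. By the Schwarz inequality and the first term of $\mathcal E$, the range $x>x_n$ contributes at most $(X/x_n)^{1/2}$ to $|S|$. Thus
\begin{equation}\label{Sbound}
|S|\le\bigl[\,|\bar\varphi_n|+O(2^{-n/2})\bigr]\ln(1+X)+2^{n/2}.
\end{equation}
The functions $\varphi(Xx)$ are bounded in $L^2$ on compact subsets of $x>0$. Any sequence of them has a subsequence that converges weakly to some $\chi$. By (b) and the weak lower semicontinuity of positive quadratic forms, $N[\chi]\le1$. Along this subsequence $\bar\varphi_n$ tends to an average of $\chi$ over $[2^{-n-1},2^{-n}]$, which in turn tends to $\chi(0)$ as $n\to\infty$. Eqs.~(\ref{capacity}) and (\ref{Sbound}) then give $\limsup|S|/\ln X\le C^{-1/2}$. Since $\Phi_K=2S^2/X$, the upper bound matches the lower one.

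We conclude that
\begin{equation}\label{asym}
\Phi_K=\frac{2\ln^2X}{CX}\,[1+o(1)]=\frac{\ln^{3/2}\nu}{C\sqrt\nu}\,[1+o(1)] .
\end{equation}
Using $T/R=Lg$, and $L=\frac14\ln(\Lambda/T)$ for small $\eta$, we arrive at
\begin{equation}\label{final}
\sigma\simeq\frac{e^2}{h}\,\frac{\ln(\Lambda/T)}{4C\sqrt\eta}\,\ln^{3/2}\frac{g^2}{\eta}.
\end{equation}
The conditions $\nu\gg1$ and $XR\ll T$ hold for $L^{-2}\ln L\ll\eta\ll g^2$. This is the second line of Eq.~(\ref{main}). The gap $R$, which controls Eq.~(\ref{hartree}), now enters only through the logarithm.

The condition $\ln\ln(\Lambda/T)\gg1$ is therefore not sufficient for Eq.~(\ref{hartree}). One also needs $c_1g^2\ll\eta$. By Eq.~(\ref{stieltjes}), $\Phi(g,0^+)\le\Phi(g,g^2/\nu)$ for every $\nu$, and kinetic theory gives $\Phi_K(\nu)$ for the right side as $g\to0$. Eq.~(\ref{asym}) then implies
\begin{equation}
\lim_{g\to0}\lim_{\eta\to0}\Phi=0,\qquad\text{whereas}\qquad\lim_{\eta\to0}\lim_{g\to0}\Phi=1 .
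\end{equation}

Finally, consider the range of applicability. A very weakly damped array cooled at $\delta=0$ passes through the three lines of Eq.~(\ref{main}) from the bottom to the top. The previously known law is recovered in the end, but only when $\ln\ln(\Lambda/T)\gg(c_1/\eta)^{1/2}$. Because $c_1$ is small, a sizable suppression requires $\eta$ of order $g^2/40$ or less. Eqs.~(\ref{drift}) and (\ref{final}) are leading terms in large logarithms. When these logarithms are moderate, Eqs.~(\ref{var}), (\ref{I2}) and (\ref{w}) should be used directly. For the $d$-wave transition with $\eta$ of order one, the first line of Eq.~(\ref{main}) applies. We have neglected static disorder and Umklapp scattering, whose rate is exponentially small at low $T$ \cite{dp}. The vicinity of the Kosterlitz-Thouless line, where $g$ is not small, lies outside our calculation, although Eq.~(\ref{stieltjes}) still holds there.

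\end{document}
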